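\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm}

\newcommand{\R}{\mathbb R}
\newcommand{\Om}{\Omega}
\newcommand{\cOm}{\overline{\Omega}}
\newcommand{\one}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\rot}{rot}
\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\dist}{dist}

\newtheorem{thm}{Theorem}
\newtheorem{definition}{Definition}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}

\begin{document}

\begin{center}
\textbf{A SHORT PROOF OF THE PERSISTENCE OF\\
3-D VORTEX PATCHES IN BOUNDED DOMAINS}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\section{Introduction}

\subsection{Abstract}

Let $\Om\subset\R^3$ be a bounded, simply connected domain with smooth boundary and outward
unit normal $n$. We consider in $\Om$ the Euler equations
\begin{equation}\label{euler}
\partial_t v+v\cdot\nabla v=-\nabla p,\qquad \dv v=0,\qquad
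v\cdot n|_{\partial\Om}=0,\qquad v|_{t=0}=v_0,
\end{equation}
when $\rot v_0$ is H\"older continuous on each side of a $C^{1+r}$ surface which may touch
$\partial\Om$. A.~Dutrifoy \cite{dut} proved that this structure persists for a short time,
with a possible loss in the H\"older exponent. We give a short proof of his theorem, in which
no loss occurs. The jump of the vorticity is removed by subtracting from the velocity a
Whitney extension, cut off along the surface. What is left falls under the ordinary Schauder
estimate, and the flow is then obtained by Picard iteration.

\subsection{Brief history of the problem}

In the plane, the boundary of a vortex patch keeps its smoothness. This is due to Chemin
\cite{chemin}, with other proofs by Bertozzi and Constantin \cite{bc} and by Serfati (see
\cite{bk}). In $\R^3$, local persistence was proved by Gamblin and Saint Raymond \cite{gsr}.
Huang \cite{huang} approached it through a system of singular integral equations, and Coutand
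and Shkoller \cite{cs} treated periodic patches in Lagrangian variables and piecewise Sobolev
spaces. Planar patches touching a wall were studied by Depauw \cite{depauw}. Their global
regularity without loss was obtained by Kiselev, Ryzhik, Yao and Zlato\v s \cite{kryz} in the
half-plane and by Kiselev and Li \cite{kl} in bounded domains.

For bounded domains of $\R^3$, the only proof we know is that of \cite{dut}, which adapts
\cite{gsr}. It propagates conormal regularity along a family of vector fields, by means of
paradifferential calculus, special divergence-free extensions, a multiplier theorem in Besov
spaces and a logarithmic estimate. It then passes to the limit in a sequence of smooth
solutions, and recovers the patch structure by a separate argument. None of these steps is
needed here. We rely on two classical theorems, stated in section~\ref{ext}, neither of which
involves discontinuous data or the Euler equations.

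Several of our ideas have antecedents. Serfati observed that $\nabla v$ becomes H\"older
continuous after subtraction of a multiple of the vorticity \cite{bk}. Verdera \cite{verdera}
extends Whitney jets from the boundary of a patch, in order to produce a commutator. Dong
\cite{dong} simplifies transmission problems by means of an auxiliary function on one side of
the interface. Treating \eqref{euler} as a differential equation on a manifold of maps of
$\cOm$ goes back to Ebin and Marsden \cite{em} and Bourguignon and Brezis \cite{bb}. The use of
Weber's formula for local existence, with the integration by parts \eqref{parts}, is taken from
Constantin \cite{const}. What we have not found elsewhere is the proof of
proposition~\ref{static}, which makes contact with the wall harmless, and the resulting absence
of loss in three dimensions.

\subsection{Notations}

We fix $r\in\,]0,1[$ and an open ball $B\supset\cOm$. Constants $C$ depend only on $r$, $\Om$
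and $B$. We write $\|\cdot\|_r$ and $\|\cdot\|_{1+r}$ for the norms of $C^r(\R^3)$ and
$C^{1+r}(\R^3)$, and $\|\cdot\|_{L^2}$ for that of $L^2(\Om)$. Matrices carry the operator norm.

Let $H$ be the space of divergence-free fields of $L^2(\Om)$ tangent to $\partial\Om$, and $\Pi$
the orthogonal projection onto $H$. Recall that $H$ is the closure of the divergence-free fields
of $C_0^\infty(\Om)$, and that $H^\perp=\nabla H^1(\Om)$.

By truncating the signed distance, we get $\delta\in C^\infty(\R^3)$, positive in $\Om$, negative
outside $\cOm$, constant outside $B$, and such that $\nabla\delta=-n$ on $\partial\Om$. Thus
\begin{equation}\label{delta}
\min(1,\dist(x,\partial\Om))\le C|\delta(x)|,\qquad x\in\R^3.
\end{equation}

If $Q\subset\R^3$ is an open set of class $C^{1+r}$ with outward unit normal $\nu$, we denote by
$\kappa(Q)$ the least $\kappa\ge1$ such that, for $x,y\in\partial Q\cap\overline B$,
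\begin{equation}\label{kappa}
|\nu(x)-\nu(y)|\le\kappa|x-y|^r,\qquad |\nu(x)\cdot(y-x)|\le\kappa|x-y|^{1+r}.
\end{equation}
It is finite, by compactness and Taylor's formula in local graphs.

\subsection{Results}

\begin{definition}
A $C^r$ vortex patch with support $Q$ is a field equal, almost everywhere in $\Om$, to
$\omega_i\one_Q+\omega_e\one_{\R^3\setminus Q}$, where $\omega_i,\omega_e\in C^r(\R^3)$ and
$Q\subset\R^3$ is open and of class $C^{1+r}$.
\end{definition}

\begin{definition}
An open set $Q$ of class $C^{1+r}$ is nontransversal if $\partial Q$ and $\partial\Om$ have the
same tangent plane at each of their common points.
\end{definition}

Supports need not be contained in $\Om$. When they are not, their image by the flow is
understood as their image by a suitable extension of the flow to a homeomorphism of $\R^3$. The
part of the image lying in $\Om$ does not depend on the extension.

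Here is the main theorem of \cite{dut}.

\begin{thm}[Dutrifoy]\label{thmD}
Let $v_0\in H$, and let $\omega_0=\rot v_0$ be a $C^r$ vortex patch with support $P$. Assume
that, for some $s\in\,]0,r]$, there are finitely many fields $w^k\in C^s(\R^3)$, tangent to
$\partial\Om$ and to $\partial P$, such that $\inf_\Om\sum_{k<l}|w^k\times w^l|^2>0$. Then, for
some $T>0$, problem \eqref{euler} has a unique solution $v\in L^\infty([0,T];\Lip(\Om))$. If
$\psi$ is its flow, $\rot v(t)$ is, for every $t\in[0,T]$, a $C^s$ vortex patch whose support
$\psi(t,P)$ is of class $C^{1+s}$.
\end{thm}

We shall prove the following stronger statement.

\begin{thm}\label{main}
Let $v_0\in H$, and let
$\omega_0=\rot v_0=\omega_{0i}\one_P+\omega_{0e}\one_{\R^3\setminus P}$ be a $C^r$ vortex patch
with nontransversal support $P$. Set
\[
\mu=\kappa(P)\,(\|\omega_{0i}\|_r+\|\omega_{0e}\|_r).
\]
There is $c>0$, depending only on $r$, $\Om$ and $B$, such that the conclusions of
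theorem~\ref{thmD} hold with $s=r$ whenever $\mu T\le c$.
\end{thm}

Theorem~\ref{thmD} follows. Indeed, under its hypotheses, at each point of
$\partial P\cap\partial\Om$ some product $w^k\times w^l$ is nonzero, by continuity. Then $w^k$
and $w^l$ span both tangent planes, so $P$ is nontransversal. Moreover the conclusions for the
exponent $r$ contain those for $s\le r$. The complementary global results of \cite{dut}, for
two-dimensional and axisymmetric flows, are not discussed here.

\subsection{Plan of the article}

In section~\ref{scheme} we state three estimates and deduce existence and uniqueness from them.
They are proved in sections~\ref{stat} and~\ref{dyn}, with the tools of section~\ref{ext}. The
regularity of the patch is read off from the construction in section~\ref{reg}.

\section{Existence of the solution}

\subsection{Scheme of the proof}\label{scheme}

\subsubsection{Piecewise regular fields}

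Given an open set $Q$ of class $C^{1+r}$, let $E_Q$ be the space of pairs $u=(u_i,u_e)$ of
fields of $C^{1+r}(\R^3)$ which vanish outside $B$ and agree on $\partial Q$, with the norm
\[
\|u\|_Q=\max(\|u_i\|_{1+r},\|u_e\|_{1+r}).
\]
We also write $u$ for the field equal to $u_i$ on $Q$ and to $u_e$ elsewhere. It is Lipschitz
with constant at most $\|u\|_Q$, since a segment going from $Q$ to its complement can be split
at a point of $\partial Q$. As $\partial Q$ is negligible,
$\nabla u=\one_Q\nabla u_i+\one_{\R^3\setminus Q}\nabla u_e$.

The key to the proof is the following estimate.

\begin{prop}\label{static}
Let $v\in H$, and let $\rot v=\omega_i\one_Q+\omega_e\one_{\R^3\setminus Q}$ be a $C^r$ vortex
patch with nontransversal support $Q$. Then $v$ is the restriction to $\Om$ of an element of
$E_Q$ of norm at most $C\kappa(Q)(\|\omega_i\|_r+\|\omega_e\|_r)$.
\end{prop}

In particular $\|v_0\|_{\Lip(\Om)}\le C\mu$.

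\subsubsection{Maps preserving the domain}

We parametrize maps preserving $\Om$ by vector fields tangent to $\partial\Om$. For
$x,y\in\R^3$, set
\[
\ell(x,y)=y-x+\big[\delta(y)-\delta(x)-\nabla\delta(x)\cdot(y-x)\big]\nabla\delta(x)
\]
and
\[
L(x,y)=\nabla_y\ell(x,y)=I+\nabla\delta(x)\otimes\big(\nabla\delta(y)-\nabla\delta(x)\big).
\]
For $x\in\partial\Om$ and $y,u\in\R^3$, we have
\begin{equation}\label{chart}
\nabla\delta(x)\cdot\ell(x,y)=\delta(y),\qquad
\nabla\delta(x)\cdot L(x,y)u=\nabla\delta(y)\cdot u .
\end{equation}
Moreover $\ell(x,x)=0$ and $L(x,x)=I$ for all $x$, and $\ell(x,y)=y-x$ for $x\notin B$. The
implicit function theorem therefore gives $\rho\in\,]0,1]$ and a smooth map $\Phi(x,z)$, defined
for $x\in\R^3$ and $|z|\le\rho$, with bounded derivatives of every positive order, such that
\[
\ell(x,\Phi(x,z))=z,\qquad \Phi(x,0)=x .
\]
The matrix $L(x,\Phi(x,z))$ is invertible, with inverse $\nabla_z\Phi(x,z)$. Below, $\alpha$
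stands for either of the indices $i$, $e$.

\begin{lem}\label{geom}
There is $\eps\in\,]0,\rho]$, depending only on $r$, $\Om$ and $B$, with the following property.
Let $\xi\in E_P$ be tangent to $\partial\Om$, with $\|\xi\|_P\le\eps$. Set
$\psi=\Phi(\cdot,\xi)$ and $\psi_\alpha=\Phi(\cdot,\xi_\alpha)$. Then:
\begin{enumerate}
\item[(a)] $\psi,\psi_i,\psi_e$ are bijections of $\R^3$ equal to the identity outside $B$. They
and their inverses $A,A_i,A_e$ are $2$-Lipschitz, and
$\|\nabla\psi_\alpha\|_r+\|\nabla A_\alpha\|_r\le C$.
\item[(b)] $\psi(\Om)=\Om$ and $\psi(\partial\Om)=\partial\Om$.
\item[(c)] $Q=\psi(P)$ is of class $C^{1+r}$ and nontransversal, and $\kappa(Q)\le C\kappa(P)$.
\end{enumerate}
\end{lem}

If $\xi'$ is a second such field, the objects attached to it will carry a prime. Since
$A-A'=A'\circ\psi'\circ A-A'\circ\psi\circ A$, we have pointwise
\begin{equation}\label{inverse}
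|A-A'|\le2\,|\psi-\psi'|\circ A .
\end{equation}

\subsubsection{The equation for the flow}

For $a\ge0$, let $K_a$ be the set of restrictions to $\cOm$ of the fields $\xi\in E_P$ which are
tangent to $\partial\Om$ and satisfy $\|\xi\|_P\le a$. This set is convex. It is compact in
$C(\cOm)$, by Ascoli's theorem applied to $\xi_i$ and $\xi_e$. Hence it is complete for the $L^2$
distance, which induces on it the topology of uniform convergence.

To $\xi\in K_\eps$ we associate the maps $\psi$ and $A$ of lemma~\ref{geom}. By (b), their
restrictions to $\cOm$ do not depend on how $\xi$ is extended to an element of $E_P$. We define
on $\Om$
\begin{equation}\label{weber}
b=v_0\circ A,\qquad m=\sum_{k=1}^3b^k\nabla A^k,\qquad v=\Pi m,\qquad
G(\xi)=L(\cdot,\psi)\,(v\circ\psi).
\end{equation}
The expression for $v$ is Weber's formula.

\begin{prop}\label{dynamic}
For $\xi\in K_\eps$, the field $\rot v$ is a $C^r$ vortex patch with support $Q=\psi(P)$, and $v$
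is the restriction of an element of $E_Q$ of norm at most $C\mu$. Moreover
$G(\xi)\in K_{C\mu}$, and for $\xi,\xi'\in K_\eps$,
\begin{equation}\label{lip}
\|v-v'\|_{L^2}+\|G(\xi)-G(\xi')\|_{L^2}\le C\mu\,\|\xi-\xi'\|_{L^2}.
\end{equation}
\end{prop}

With this constant $C$, suppose that $C\mu T\le\min(\eps,1/2)$. Consider the map
\[
\xi\longmapsto\Big(t\mapsto\int_0^tG(\xi(\tau))\,d\tau\Big).
\]
It sends $C([0,T];K_\eps)$ into itself, because $K_{C\mu}$ is closed and convex and
$tK_{C\mu}\subset K_\eps$. By \eqref{lip}, it is a contraction for the distance
$\sup_t\|\xi(t)-\xi'(t)\|_{L^2}$. Its fixed point $\xi$ belongs to $C^1([0,T];C(\cOm))$ and
satisfies $\partial_t\xi=G(\xi)$, $\xi(0)=0$.

Let $\psi,A,b,m,v$ now denote the time-dependent objects attached to $\xi(t)$. Then $v(t)\in H$,
$\|v(t)\|_{\Lip(\Om)}\le C\mu$ and $v(0)=\Pi v_0=v_0$. By \eqref{lip}, $v$ is continuous in time
with values in $L^2$, hence in $C^\sigma(\cOm)$ for all $\sigma<1$. Differentiating
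$\ell(x,\psi(t,x))=\xi(t,x)$ and cancelling the invertible matrix $L$, we get
\[
\partial_t\psi(t,x)=v(t,\psi(t,x)),\qquad\psi(0,x)=x,\qquad x\in\cOm .
\]
So $\psi$ is the flow of $v$.

\subsubsection{Return to the Euler equations}

For Lipschitz functions $f,g$ of any number of variables, one has in the sense of distributions
\begin{equation}\label{wedge}
\partial_k(f\,\partial_lg)-\partial_l(f\,\partial_kg)
=\partial_kf\,\partial_lg-\partial_lf\,\partial_kg,
\end{equation}
as is seen by mollifying $g$. Since $m-v$ is a gradient, this gives, for any element of $K_\eps$,
\begin{equation}\label{curl}
\rot v=\rot m=\sum_k\nabla b^k\times\nabla A^k .
\end{equation}

By \eqref{inverse}, $A$ and $b$ are Lipschitz on $[0,T]\times\cOm$. They are constant along the
trajectories. Hence $\partial_tA=-v\cdot\nabla A$ and $\partial_tb=-v\cdot\nabla b$ wherever they
are differentiable, that is, almost everywhere. Using \eqref{wedge} with one time derivative,
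and then \eqref{curl}, we find
\begin{align*}
\partial_tm-\nabla(b\cdot\partial_tA)
&=\sum_k\big[(v\cdot\nabla A^k)\nabla b^k-(v\cdot\nabla b^k)\nabla A^k\big]\\
&=v\times\rot v=\tfrac12\nabla|v|^2-v\cdot\nabla v .
\end{align*}
Writing $m=v+\nabla q$, we obtain \eqref{euler} with
$p=\partial_tq-b\cdot\partial_tA-\frac12|v|^2$.

Finally, any solution in $L^\infty([0,T];\Lip(\Om))$ satisfies
$\partial_tv=-\Pi(v\cdot\nabla v)$ in $L^\infty([0,T];H)$, as one sees by testing against
divergence-free fields of $C_0^\infty(\Om)$. The difference $u$ of $v$ and another solution thus
obeys
\[
\frac12\frac{d}{dt}\|u\|_{L^2}^2=-\int_\Om(u\cdot\nabla v)\cdot u\le C\mu\|u\|_{L^2}^2,
\]
and uniqueness follows from Gronwall's lemma.

\subsection{Extensions and the div-curl system}\label{ext}

These are the two classical theorems we use.

\medskip\noindent
\textbf{Whitney's extension theorem} \cite[chapter~VI, theorem~4]{stein}.
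\emph{Let $S\subset\R^3$ be closed, and let $J:S\to\R^{3\times3}$ satisfy, for all $x,y\in S$,
\[
|J(x)|\le M,\quad|J(x)-J(y)|\le M|x-y|^r,\quad|J(x)(y-x)|\le M|x-y|^{1+r}.
\]
Then there is a field $U$ with $U=0$ and $\nabla U=J$ on $S$, and $\|U\|_{1+r}\le CM$, where $C$
is independent of $S$.}

\medskip\noindent
This is the case of a jet whose term of order zero vanishes. The general case also provides the
usual bounded extension from $C^{1+r}(\cOm)$ to $C^{1+r}(\R^3)$.

\medskip\noindent
\textbf{Schauder's estimate for the div-curl system} \cite[chapter~7]{cdk}; see also \cite{bvw}.
\emph{Let $f\in C^r(\cOm)$ be a divergence-free field with zero flux through each component of
$\partial\Om$. Let $g\in C^r(\cOm)$ and $h\in C^{1+r}(\partial\Om)$ satisfy
$\int_\Om g=\int_{\partial\Om}h$. Then the system
\begin{equation}\label{divcurl}
\rot V=f,\qquad\dv V=g,\qquad V\cdot n|_{\partial\Om}=h
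\end{equation}
has a solution such that}
\begin{equation}\label{schauder}
\|V\|_{C^{1+r}(\cOm)}\le
C\big(\|f\|_{C^r(\cOm)}+\|g\|_{C^r(\cOm)}+\|h\|_{C^{1+r}(\partial\Om)}\big).
\end{equation}

It follows that \eqref{schauder} holds for \emph{every} $V\in L^2(\Om)$ which solves
\eqref{divcurl} with data in these H\"older spaces. Indeed, such data are compatible. For the
fluxes, take a smooth $\theta$ equal to $1$ near one component of $\partial\Om$ and to $0$ near
the others; the flux is $\int_\Om f\cdot\nabla\theta=\int_\Om V\cdot\rot\nabla\theta=0$. The
difference between $V$ and the solution above then lies in $H$ and is curl-free. As $\Om$ is
simply connected, it also lies in $H^\perp$, so it vanishes.

We also need an elementary remark on extension by zero.

\begin{lem}\label{zero}
Let $Q\subset\R^3$ be open.
\begin{enumerate}
\item[(a)] Let $X=\Om$ or $X=\partial\Om$. If $g\in C^r(X)$ vanishes on $X\cap\partial Q$, then
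$\|\one_Qg\|_{C^r(X)}\le C\|g\|_{C^r(X)}$.
\item[(b)] If $h\in C^{1+r}(\partial\Om)$ and its tangential gradient $\nabla_\tau h$ vanish on
$\partial\Om\cap\partial Q$, then
$\|\one_Qh\|_{C^{1+r}(\partial\Om)}\le C\|h\|_{C^{1+r}(\partial\Om)}$.
\end{enumerate}
\end{lem}

\begin{proof}
(a) It suffices to compare the values at $x\in X\cap Q$ and $y\in X\setminus Q$ when $|x-y|$ is
smaller than a constant depending on $\Om$. These points are joined in $X$ by a path of length
at most $C|x-y|$. The path contains a point $z\in\partial Q$, so
\[
|g(x)|=|g(x)-g(z)|\le C\|g\|_{C^r(X)}|x-y|^r .
\]
(b) At $z\in\partial\Om\cap\partial Q$, we have $|\one_Qh(x)|\le|h(x)|=o(|x-z|)$. Near the other
points of $\partial\Om$, $\one_Q$ is constant. So $\one_Qh$ is differentiable everywhere on
$\partial\Om$, with tangential gradient $\one_Q\nabla_\tau h$, to which (a) applies.
\end{proof}

\subsection{Static estimates}\label{stat}

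We prove proposition~\ref{static}. Let $\nu$ be the outward unit normal to $Q$, and set
\[
j=\omega_i-\omega_e,\qquad M=\kappa(Q)(\|\omega_i\|_r+\|\omega_e\|_r).
\]

\paragraph{The jump is tangential.}
Let $z\in\Om\cap\partial Q$. As $\lambda\downarrow0$, the divergence-free fields
$x\mapsto(\rot v)(z+\lambda x)$ converge in $L^1_{\rm loc}$ to
$\omega_e(z)+\one_{\{x\cdot\nu(z)<0\}}\,j(z)$. The limit is divergence-free, which means that
\begin{equation}\label{jump}
j\cdot\nu=0\quad\text{on }\Om\cap\partial Q .
\end{equation}

\paragraph{The corrector.}
On $S=\partial Q\cap\overline B$, define $J=(j\times\nu)\otimes\nu$, that is,
\[
J(x)u=(\nu(x)\cdot u)\;j(x)\times\nu(x).
\]
By \eqref{kappa}, $J$ satisfies the three hypotheses of Whitney's theorem with the constant $CM$.
So there is a field $U$ with $\|U\|_{1+r}\le CM$ such that $U=0$ and $\nabla U=J$ on $S$. In
particular, on $S$,
\begin{equation}\label{jet}
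\dv U=\nu\cdot(j\times\nu)=0,\qquad\rot U=\nu\times(j\times\nu)=j-(j\cdot\nu)\nu .
\end{equation}

\paragraph{The remainder.}
Since $U$ vanishes on $S$, the field $\one_QU$ is Lipschitz in $B$, with gradient
$\one_Q\nabla U$. Hence $V=v-\one_QU\in L^2(\Om)$ satisfies
\[
\rot V=\omega_e+\one_Q(j-\rot U),\qquad\dv V=-\one_Q\dv U,\qquad V\cdot n=-\one_Q\,U\cdot n .
\]
By \eqref{jump} and \eqref{jet}, both $j-\rot U$ and $\dv U$ vanish on $\Om\cap\partial Q$. So
lemma~\ref{zero}(a) bounds $\rot V$ and $\dv V$ by $CM$ in $C^r(\cOm)$.

At a point of $\partial\Om\cap\partial Q$, we have $U=0$, and $\nu=\pm n$ because $Q$ is
nontransversal. Thus $\nabla U=J$ vanishes on the tangent plane to $\partial\Om$. So $U\cdot n$
vanishes there together with its tangential gradient, and lemma~\ref{zero}(b) bounds $V\cdot n$
by $CM$ in $C^{1+r}(\partial\Om)$.

Now \eqref{schauder} shows that $V$ has an extension to $\R^3$ with $\|V\|_{1+r}\le CM$. Fix
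$\chi\in C_0^\infty(B)$ equal to $1$ on $\cOm$. The pair $(\chi(V+U),\chi V)$ is the required
element of $E_Q$. \qed

\subsection{Dynamic estimates}\label{dyn}

\subsubsection{Proof of lemma~\ref{geom}}

(a) We have
\[
\psi_\alpha(x)-x=\Big(\int_0^1\nabla_z\Phi(x,\theta\xi_\alpha(x))\,d\theta\Big)\xi_\alpha(x),
\]
so $\psi-\mathrm{id}$ belongs to $E_P$ and has norm at most $C\eps$. For small $\eps$, each of
$\psi,\psi_i,\psi_e$ differs from the identity by a $\frac12$-Lipschitz map. It is therefore a
bijection of $\R^3$ with a $2$-Lipschitz inverse. The bound on $\nabla A_\alpha$ follows from
$\nabla A_\alpha=(\nabla\psi_\alpha)^{-1}\circ A_\alpha$.

(b) On $\partial\Om$, \eqref{chart} gives $\delta\circ\psi=\nabla\delta\cdot\xi=0$. So the
function $\delta\circ\psi-\delta$ vanishes on $\partial\Om$. This function and its gradient are
bounded by $C\eps$ on $\R^3$. By \eqref{delta}, for small $\eps$,
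\begin{equation}\label{sign}
|\delta\circ\psi-\delta|\le C\eps|\delta|\le\tfrac12|\delta| .
\end{equation}
Hence $\delta\circ\psi$ and $\delta$ have the same sign everywhere, which proves (b).

(c) The set $Q=\psi_i(P)$ is of class $C^{1+r}$, since $\psi_i$ is a $C^{1+r}$ diffeomorphism.
Let $\nu$ be the unit normal to $P$. On $\partial Q\cap\overline B$, the field
$\tilde\nu=(\nabla A_i)^{\mathsf T}(\nu\circ A_i)$ is an outward normal to $Q$. Its length lies
between $\frac12$ and $2$, and its $C^r$ norm is at most $C\kappa(P)$. For
$x,y\in\partial Q\cap\overline B$, Taylor's formula gives
\begin{align*}
|\tilde\nu(x)\cdot(y-x)|&\le\big|\nu(A_i(x))\cdot(A_i(y)-A_i(x))\big|+C|x-y|^{1+r}\\
&\le C\kappa(P)|x-y|^{1+r}.
\end{align*}
Normalizing $\tilde\nu$, we get $\kappa(Q)\le C\kappa(P)$.

The nontransversality of $P$ means that, for each $z\in\partial P\cap\partial\Om$, one has
$\delta(x)=o(|x-z|)$ as $x\to z$ in $\partial P$. By \eqref{sign} and (a), it follows that
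$\delta(\psi(x))=o(|\psi(x)-\psi(z)|)$. Since $\psi$ maps $\partial P$ onto $\partial Q$ and
$\partial\Om$ onto itself, $Q$ is nontransversal. \qed

\subsubsection{Proof of proposition~\ref{dynamic}}

\paragraph{Estimation of $v$.}
We have $A=A_i$ on $Q$ and $A=A_e$ outside $Q$. By proposition~\ref{static}, $v_0$ is $C^1$ in
$\Om\setminus\partial P$. So the chain rule applies to $b=v_0\circ A$ in
$\Om\setminus\partial Q$, and turns \eqref{curl} into Cauchy's formula
\begin{equation}\label{cauchy}
\rot v=\sum_{k=1}^3(\omega_0^k\circ A)\;\nabla A^{k+1}\times\nabla A^{k+2},
\end{equation}
with indices taken modulo $3$. Let $\omega_\alpha$ be the right-hand side with
$\omega_{0\alpha}$ and $A_\alpha$ in place of $\omega_0$ and $A$. By lemma~\ref{geom}(a),
\[
\rot v=\omega_i\one_Q+\omega_e\one_{\R^3\setminus Q},\qquad
\|\omega_\alpha\|_r\le C\|\omega_{0\alpha}\|_r .
\]
By lemma~\ref{geom}(c) and proposition~\ref{static}, $v$ is the restriction of a pair
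$(v_i,v_e)\in E_Q$ of norm at most $C\mu$.

\paragraph{Estimation of $G$.}
The two fields $L(\cdot,\psi_\alpha)(v_\alpha\circ\psi_\alpha)$ are bounded by $C\mu$ in
$C^{1+r}(\R^3)$ and vanish outside $B$. They agree on $\partial P$, where $\psi_i=\psi_e$ takes
its values in $\partial Q$. So they form an element of $E_P$, whose restriction is $G(\xi)$. On
$\partial\Om$, by \eqref{chart} and lemma~\ref{geom}(b),
\[
\nabla\delta\cdot G(\xi)=(\nabla\delta\cdot v)\circ\psi=0 .
\]
Thus $G(\xi)\in K_{C\mu}$.

\paragraph{Estimation of the differences.}
Composition with $\psi'$ or $A$ is bounded on $L^2(\Om)$, by lemma~\ref{geom}(a) and (b). So
\eqref{inverse} gives
\[
\|A-A'\|_{L^2}\le C\|\psi-\psi'\|_{L^2}\le C\|\xi-\xi'\|_{L^2}.
\]
Next, we write
\begin{equation}\label{parts}
m-m'=\sum_k\big[(b-b')^k\,\nabla A^k-(A-A')^k\,\nabla (b')^k\big]
+\nabla\big(b'\cdot(A-A')\big).
\end{equation}
The projection $\Pi$ annihilates the last term. The sum is bounded pointwise by $C\mu|A-A'|$,
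because $\|v_0\|_{\Lip(\Om)}\le C\mu$. Hence $\|v-v'\|_{L^2}\le C\mu\|\xi-\xi'\|_{L^2}$. Finally,
as $L$ and $v$ are bounded and Lipschitz,
\[
|G(\xi)-G(\xi')|\le C\mu|\psi-\psi'|+C\,|v-v'|\circ\psi',
\]
and \eqref{lip} follows. \qed

\section{Regularity results}\label{reg}

Let $t\in[0,T]$. The fixed point of section~\ref{scheme} satisfies $\xi(t)\in K_\eps$, so it is
the restriction of an element of $E_P$ to which lemma~\ref{geom} applies. The flow
$\psi(t,\cdot)$ therefore extends to a homeomorphism of $\R^3$, and $\psi(t,P)$ is a
nontransversal open set of class $C^{1+r}$, with
\[
\kappa(\psi(t,P))\le C\kappa(P).
\]
By proposition~\ref{dynamic}, $\rot v(t)$ is a $C^r$ vortex patch with support $\psi(t,P)$. This
completes the proof of theorem~\ref{main}, and hence of theorem~\ref{thmD}. The same proposition
shows in addition that $v(t)$ is of class $C^{1+r}$ on each side of the boundary of the patch,
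up to $\partial\Om$ and uniformly in $t$.

\end{document}
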